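\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath, amssymb, amsthm}
\def\ep{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{tm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{dif}{Definition}[section]

\begin{document}

\centerline{\bf COUNTING ATOMS: SPECTRAL ASYMPTOTICS AND SMALL}
\centerline{\bf DEVIATIONS FOR DEGENERATE SELF-SIMILAR MEASURES}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

The $L_2$-small ball problem asks how fast ${\mathbb P}\{\|X\|_\mu\le\ep\}$ decays as $\ep\to+0$. Here $X$ is a zero mean Gaussian process on $[0,1]$ with continuous covariance $G_X$, $\mu$ is a probability measure, and $\|\cdot\|_\mu$ is the norm of $L_2(0,1;\mu)$. The Karhunen--Lo\`eve expansion makes this a spectral problem:
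\begin{equation}\label{KL}
\|X\|_\mu^2\overset{d}{=}\sum_j\lambda_j\xi_j^2,
\end{equation}
with independent standard normal $\xi_j$ and with $\lambda_j$ running through the positive eigenvalues of
\begin{equation}\label{int_eq}
\lambda y(t)=\int\limits_0^1G_X(s,t)y(s)\,\mu(ds).
\end{equation}
An account of the subject is given in the survey \cite{NP}.

Suppose that $G_X$ is the Green function of an ordinary differential operator of order $2\ell$. For self-similar measures of Cantor type the $\lambda_j$ decay like a power of $j$, see \cite{SV} for $\ell=1$ and \cite{Na1} for arbitrary $\ell$. For the discrete \textbf{degenerate self-similar} measures they decay exponentially, as Vladimirov and Sheipak \cite{VSh1} found for the operator $-y''$. Nazarov and Sheipak \cite[Theorem 3.1]{NSh} then treated arbitrary $\ell$, allowing lower-order terms and general boundary conditions. They proved that the number of eigenvalues greater than $\lambda$ is asymptotic to ${\mathfrak C}\ln(1/\lambda)$ with an explicit ${\mathfrak C}$, and deduced the logarithmic small ball asymptotics by means of \cite{Na2}.

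The proof in \cite{NSh}, like that in \cite{VSh1}, rests on a recursion for the counting function. The energy space is decomposed with the help of splines, a Schur complement is estimated, and the resulting inequalities are iterated. For $\ell>1$ the two bounds do not match, and the gap is closed by passing to high powers of the similarity operator. Lower-order terms are handled afterwards by a variant of the Weyl theorem.

A second proof, for the Dirichlet problem without lower-order terms and an orientation-preserving similarity, is contained in \cite{VSh2}. It combines the Schur complement with a determinant inequality for finite-rank perturbations. In their setting \cite{VSh1} and \cite{VSh2} give more: they admit signed weights and split the spectrum into finitely many asymptotically geometric sequences. We do not recover this finer structure.

In this paper we prove the theorem of Nazarov and Sheipak in full generality by applying the variational principle twice, with no recursion, decomposition of the space or perturbation theorem. At the $J$th stage of its construction, $\mu$ consists of $(n-1)J$ separated atoms and a remainder carried by one short interval. A bump at each atom gives $(n-1)J$ large eigenvalues. One linear condition at each atom and $\ell$ conditions for the short interval show that there are at most $(n-1)J+\ell$ of them. The two meanings of ``large'' differ by a constant factor, which the logarithm turns into a bounded error. So the argument also gives the remainder $O(1)$ in place of $o(\ln(1/\lambda))$; in the setting of \cite{VSh1}, \cite{VSh2} this remainder follows from the results of those papers.

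Both tools are classical. Disjointly supported test functions and local polynomial approximation belong to the variational method of Birman and Solomyak, see \cite{BS1}. For $\ell=1$, Kesseb\"ohmer and Niemann \cite{KN} used estimates of this kind to study the spectral dimension of general measures, including purely atomic ones. Our point is that for the present measures these rough tools give the exact constant for every $\ell$, provided that an atom is charged one condition rather than $\ell$.

Section 2 describes the measures, and Section 3 contains the theorem and its proof. In Section 4 we obtain the small ball asymptotics directly and give examples. The Appendix (Section 5) verifies the standard two-sided estimate of the quadratic form.

We write $\|\cdot\|$ for the norm of $L_2(0,1)$ with the Lebesgue measure, $W_2^\ell(0,1)$ for the Sobolev space, and $C_0^\infty$ for smooth functions with compact support. The letter $c$, with or without an index, denotes positive constants independent of $J$, $j$, $\lambda$, $\ep$ and of the function being estimated.

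\section{Degenerate self-similar measures and their atoms}

Fix points $0=\alpha_1<\alpha_2<\dots<\alpha_{n+1}=1$, where $n\ge2$, and put $a_k=\alpha_{k+1}-\alpha_k$. Fix also an index $m\in\{1,\dots,n\}$ and real numbers $\beta_1,\dots,\beta_n$, $d_m$ with $0<|d_m|<1$. Let $S$ be either of the two affine maps of $]0,1[$ onto $]\alpha_m,\alpha_{m+1}[$. The measures studied in \cite{NSh} are the following.

\begin{dif}
A probability measure $\mu$ on $]0,1[$ is \textbf{degenerate self-similar} if it has atoms at all the points $\alpha_2,\dots,\alpha_n$ and its primitive $f$ satisfies, almost everywhere,
$$
f=\beta_k\ \ \mbox{on}\ \ ]\alpha_k,\alpha_{k+1}[\,,\ \ k\ne m;\qquad
f\circ S=d_mf+\beta_m\ \ \mbox{on}\ \ ]0,1[\,.
$$
\end{dif}

We abbreviate
$$
a=a_m,\qquad d=|d_m|,\qquad h=\min_{1\le k\le n}a_k,\qquad \zeta=\min_{2\le k\le n}\mu(\{\alpha_k\}).
$$
Taking increments of $f$ in the definition, we get
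\begin{equation}\label{similar}
\mu(]\alpha_k,\alpha_{k+1}[)=0,\ \ k\ne m;\qquad
\mu(S(E))=d\cdot\mu(E)\ \ \mbox{for Borel}\ \ E\subset\,]0,1[\,.
\end{equation}
For an integer $J\ge0$ set
$$
I_J=S^J(]0,1[),\qquad F_J=\{S^j(\alpha_k):\ 0\le j<J,\ 2\le k\le n\}.
$$

\begin{lem}\label{atoms}
The set $F_J$ consists of $(n-1)J$ points, each of mass at least $\zeta d^J$. They cut $]0,1[$ into open intervals of length at least $ha^J$. One of these intervals is $I_J$, which has length $a^J$ and mass $d^J$. The others have mass zero.
\end{lem}

\begin{proof}
The case $J=0$ is trivial. The step from $J$ to $J+1$ adds the $n-1$ points $S^J(\alpha_k)$. They lie in $I_J$, so they are new, and by (\ref{similar}) their masses are at least $\zeta d^J$. They cut $I_J$ into the intervals $S^J(]\alpha_k,\alpha_{k+1}[)$ of lengths $a_ka^J\ge ha^J$. The one with $k=m$ is $I_{J+1}$. By (\ref{similar}) its mass is $d^{J+1}$, and the others have mass zero.
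\end{proof}

\section{Spectral asymptotics of boundary value problems with a degenerate self-similar weight}

Let ${\cal L}$ be a self-adjoint positive definite operator in $L_2(0,1)$ given by boundary conditions and the expression
\begin{equation}\label{operator}
{\cal L}y=(-1)^\ell y^{(2\ell)}+\sum_{i=0}^{\ell-1}\big({\cal P}_iy^{(i)}\big)^{(i)},
\qquad {\cal P}_i\in L_1(0,1).
\end{equation}
As usual, we work with its closed quadratic form, obtained by integration by parts:
\begin{equation}\label{form}
Q(y)=\|y^{(\ell)}\|^2+\sum_{i=0}^{\ell-1}(-1)^i\int\limits_0^1{\cal P}_i|y^{(i)}|^2\,dt+Q_0(y).
\end{equation}
Here $Q_0$ is a quadratic form in the boundary values $y^{(i)}(0)$, $y^{(i)}(1)$, $i<\ell$. The domain ${\cal D}(Q)$ is the subspace of $W_2^\ell(0,1)$ cut out by the boundary conditions of order less than $\ell$, so it contains $C_0^\infty(0,1)$. Apart from this inclusion, we use only the inequalities
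\begin{equation}\label{equiv}
c_0^{-1}\|y^{(\ell)}\|^2\le Q(y)\le c_0\big(\|y^{(\ell)}\|^2+\|y\|^2\big),\qquad y\in{\cal D}(Q),
\end{equation}
see Lemma \ref{coercive}.

Let $\lambda_1\ge\lambda_2\ge\dots$ be the positive eigenvalues, with multiplicities, of the problem
\begin{equation}\label{BVP}
\lambda{\cal L}y=\mu y,
\end{equation}
and let ${\cal N}(\lambda)=\#\{j:\lambda_j>\lambda\}$. When $G_X$ is the Green function of ${\cal L}$, these are the eigenvalues of (\ref{int_eq}). The variational principle \cite[Sec. 10.2]{BS2} states that ${\cal N}(\lambda)$ is the largest dimension of a subspace of ${\cal D}(Q)$ whose nonzero elements satisfy
\begin{equation}\label{var}
\|y\|_\mu^2>\lambda\,Q(y).
\end{equation}

\begin{tm}\label{main}
Let $\mu$ be a degenerate self-similar probability measure, and let $q=\frac1{|d_m|\cdot a_m^{2\ell-1}}>1$. Then
\begin{equation}\label{count}
{\cal N}(\lambda)=(n-1)\,\frac{\ln(\frac1\lambda)}{\ln(q)}+O(1),\qquad\lambda\to+0.
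\end{equation}
\end{tm}

\begin{rem}
The leading term of (\ref{count}) is \cite[Theorem 3.1]{NSh}. There $q$ is written with $d_m$, which has to be read as $|d_m|$ when $S$ reverses orientation.
\end{rem}

\begin{proof}
It suffices to find $c_1$, $c_2$ such that for all $J\ge1$
\begin{equation}\label{two}
{\cal N}(c_1q^{-J})\ge(n-1)J,\qquad {\cal N}(c_2q^{-J})\le(n-1)J+\ell.
\end{equation}
Indeed, ${\cal N}$ is nonincreasing, so (\ref{count}) follows on taking $J=\lfloor\log_q(c_1/\lambda)\rfloor$ in the first inequality and $J=\lceil\log_q(c_2/\lambda)\rceil$ in the second.\medskip

{\bf Lower bound.} Fix $\varphi\in C_0^\infty(-\frac12,\frac12)$ with $\varphi(0)=1$, and consider the functions
$$
y(t)=\sum_{x\in F_J}b_x\,\varphi\Big(\frac{t-x}{ha^J}\Big)
$$
with arbitrary coefficients $b_x$. By Lemma \ref{atoms} the summands have disjoint supports inside $]0,1[$. Hence $y(x)=b_x$ for $x\in F_J$, and these functions form a subspace of ${\cal D}(Q)$ of dimension $(n-1)J$. The bound on the masses of the atoms, and (\ref{equiv}) with a change of variable, give respectively
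$$
\|y\|_\mu^2\ge\zeta d^J\sum_{x\in F_J}|b_x|^2,\qquad
Q(y)\le c\,a^{-(2\ell-1)J}\sum_{x\in F_J}|b_x|^2.
$$
Thus (\ref{var}) holds on this subspace with $\lambda=c_1q^{-J}$, where $c_1=\zeta/(2c)$.\medskip

{\bf Upper bound.} Let $t_J$ be the left endpoint of $I_J$. Any subspace of ${\cal D}(Q)$ of dimension greater than $(n-1)J+\ell$ contains a function $y\ne0$ with
$$
y=0\ \ \mbox{on}\ \ F_J,\qquad y(t_J)=y'(t_J)=\dots=y^{(\ell-1)}(t_J)=0.
$$
By the Taylor formula and the Cauchy inequality, for $t\in I_J$
$$
|y(t)|^2=\bigg|\int\limits_{t_J}^t\frac{(t-s)^{\ell-1}}{(\ell-1)!}\,y^{(\ell)}(s)\,ds\bigg|^2
\le a^{(2\ell-1)J}\|y^{(\ell)}\|^2.
$$
By Lemma \ref{atoms}, $\mu$ is carried by $F_J\cup I_J$ and $\mu(I_J)=d^J$. Therefore
$$
\|y\|_\mu^2\le d^Ja^{(2\ell-1)J}\|y^{(\ell)}\|^2\le c_0\,q^{-J}Q(y).
$$
So $y$ violates (\ref{var}) for $\lambda=c_0q^{-J}$, and the second inequality in (\ref{two}) holds with $c_2=c_0$.
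\end{proof}

\section{Logarithmic small ball asymptotics. Examples}

With a bounded remainder in (\ref{count}), the passage to probabilities is elementary and yields a second term. Series with exponentially decreasing weights have been studied in much finer detail, see \cite{DLL}, \cite{BR}. We include the next statement for completeness and claim no novelty for it.

\begin{prop}\label{series}
Let ${\mathfrak C}>0$, and let positive numbers $\lambda_j$, $j\in\mathbb N$, satisfy $\ln(1/\lambda_j)=j/{\mathfrak C}+O(1)$. Then, with $L=\ln(1/\ep)$,
$$
\ln{\mathbb P}\Big\{\sum_{j=1}^\infty\lambda_j\xi_j^2\le\ep^2\Big\}
=-{\mathfrak C}L^2-{\mathfrak C}L\ln L+O(L),\qquad\ep\to+0.
$$
\end{prop}

\begin{proof}
Call the probability $P$. Take $M=\lceil2{\mathfrak C}L\rceil+M_0$, where the integer $M_0$ is independent of $\ep$ and so large that $\sum_{j>M}\lambda_j\le\ep^2/4$. For $j\le M$ put $x_j=\ep/\sqrt{M\lambda_j}$. Since $\lambda_j\ge c\ep^2$ for these $j$, all $x_j$ are at most $1$ when $\ep$ is small.

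The exponential Chebyshev inequality with $u=M/(2\ep^2)$ gives
$$
P\le e^{u\ep^2}\prod_{j\le M}(1+2u\lambda_j)^{-1/2}\le e^{M/2}\prod_{j\le M}x_j.
$$
Conversely, the series is at most $\ep^2$ if $|\xi_j|\le x_j/2$ for all $j\le M$ and $\sum_{j>M}\lambda_j\xi_j^2\le\ep^2/2$. These events are independent. The normal density exceeds $\frac13$ on $[-\frac12,\frac12]$, and the last event has probability at least $\frac12$ by the Markov inequality. Hence $P\ge\frac12\,3^{-M}\prod_{j\le M}x_j$. The two bounds together give
$$
\ln P=\sum_{j\le M}\ln x_j+O(M)=-ML-\frac M2\ln M+\frac{M^2}{4{\mathfrak C}}+O(M),
$$
and it remains to substitute $M=2{\mathfrak C}L+O(1)$.
\end{proof}

\begin{prop}\label{ball}
Let $\mu$ and $q$ be as in Theorem \ref{main}, and let $G_X$ be the Green function of the operator (\ref{operator}). Then, as $\ep\to+0$,
\begin{equation}\label{small}
\ln{\mathbb P}\{\|X\|_\mu\le\ep\}=-\frac{n-1}{\ln(q)}
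\Big(\ln^2\frac1\ep+\ln\frac1\ep\cdot\ln\ln\frac1\ep\Big)+O\Big(\ln\frac1\ep\Big).
\end{equation}
\end{prop}

\begin{proof}
Since ${\cal N}(\lambda_j)<j\le{\cal N}(\lambda_j/2)$, formula (\ref{count}) gives $j={\mathfrak C}\ln(1/\lambda_j)+O(1)$ with ${\mathfrak C}=(n-1)/\ln(q)$. Now apply (\ref{KL}) and Proposition \ref{series}.
\end{proof}

The first term of (\ref{small}) is the small ball asymptotics of \cite[Sec. 4]{NSh}. Among the examples given there are:\\
1) the Wiener process and the Brownian bridge, for which ${\cal L}y=-y''$ and $\ell=1$;\\
2) the Ornstein--Uhlenbeck and Bogolyubov processes, for which ${\cal L}y=-y''+\alpha^2y$ and $\ell=1$;\\
3) the ${\mathfrak s}$-times integrated versions of these, for which $\ell={\mathfrak s}+1$, see \cite[Theorem 2.1]{NN}.\medskip

For instance, the measure $\mu=\sum_{j\ge1}2^{-j}\delta_{2^{-j}}$ has $n=2$, $m=1$ and $a_1=d_1=\frac12$. For it the coefficient $(n-1)/\ln(q)$ in (\ref{small}) equals $1/(\ell\ln4)$.

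\begin{rem}
Changing $G_X$ by a continuous kernel of finite rank changes ${\cal N}$ by a bounded amount. Hence (\ref{small}) also holds for the centered, centered-integrated and conditional versions of these processes considered in \cite{NSh}.
\end{rem}

\section{Appendix}

The following fact is standard.

\begin{lem}\label{coercive}
If the form (\ref{form}) is positive definite, that is, $\|y\|^2\le c\,Q(y)$ on ${\cal D}(Q)$, then it satisfies (\ref{equiv}).
\end{lem}

\begin{proof}
Put $K(y)=\max_{i<\ell}\max_{[0,1]}|y^{(i)}|^2$. Since ${\cal P}_i\in L_1(0,1)$, we have $\big|Q(y)-\|y^{(\ell)}\|^2\big|\le cK(y)$. Rescaling the Sobolev inequality $K(y)\le c(\|y^{(\ell)}\|^2+\|y\|^2)$ to subintervals of length $r\le1$ gives
$$
K(y)\le c\big(r\|y^{(\ell)}\|^2+r^{1-2\ell}\|y\|^2\big)
$$
with $c$ independent of $r$. Fixing $r$ small enough, we obtain
$$
\big|Q(y)-\|y^{(\ell)}\|^2\big|\le\tfrac12\|y^{(\ell)}\|^2+c\|y\|^2.
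$$
This gives the right inequality in (\ref{equiv}). It also gives $\frac12\|y^{(\ell)}\|^2\le Q(y)+c\|y\|^2$, and the left inequality follows by positive definiteness.
\end{proof}

\end{document}
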